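\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\IC}{\mathrm{IC}}
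\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\fS}{\mathfrak{S}}

\begin{document}

\title[Modular forms and rational curves in $V_5$]{Modular forms in Kontsevich's compactification of rational curves in $V_5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quintic del Pezzo $3$-fold $V_5$ is rigid and has a torus action with four fixed points. Kontsevich's compactification of its twisted cubics has a small orbifold desingularization, and its intersection cohomology is of Tate type. We prove that in large degree the intersection cohomology contains the pure cohomology of any given symplectic local system on a moduli space of hyperelliptic curves. In particular, it contains any given cusp form of level one or two. It has odd classes for all degrees $d\geq27$, and it contains Ramanujan's $\Delta$ for all $d\geq 53$. We also prove that a rationally connected manifold is convex if and only if all of its Kontsevich compactifications have small orbifold desingularizations.
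\end{abstract}
\maketitle

\section{Introduction}

\subsection{Kontsevich's compactification and its cohomology}
Let $X$ be a smooth complex projective variety of dimension at least two, and let $\beta$ be a curve class. We consider two spaces.
\begin{itemize}
\item The \emph{Kontsevich space} $\cM(X,\beta)$ is the coarse moduli space of stable maps $f:C\to X$ of genus zero and class $\beta$.
\item The \emph{Kontsevich compactification} $\bM(X,\beta)$ is the closure in $\cM(X,\beta)$ of the locus of embeddings $\PP^1\to X$. If $X$ is a surface, we use immersions instead of embeddings.
\end{itemize}
The variety $X$ is \emph{convex} if $\rH^1(\PP^1,f^*T_X)=0$ for every $f:\PP^1\to X$. In this case the stack of stable maps is smooth, so both spaces have finite quotient singularities (\cite{Kon95,FP97}).

If $X$ is rational homogeneous, the cohomology of these spaces is combinatorial in nature. The fixed loci of a maximal torus are finite quotients of products of the spaces $\Mb_{0,n}$, and so all cohomology is of Tate type. Betti numbers and generators have been found for many such targets (\cite{Man98,BO03,GP06,Opr06}). In degree at most three, the Kontsevich compactification is related to the Simpson and Hilbert compactifications by explicit blow-ups and blow-downs (\cite{CHK12}).

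For a non-convex target, the natural invariant of $\bM(X,\beta)$ is its intersection cohomology. A basic test case is the del Pezzo $3$-fold $V_5$, a smooth section of $\mathrm{Gr}(2,5)\subset\PP^9$ by a $\PP^6$. It has the Betti numbers of $\PP^3$ and a dense orbit of $\mathrm{PGL}_2$, and $\bM(V_5,d)$ is unirational for all $d$ (\cite{FGP19}). Chung settled the case of twisted cubics.

\begin{proposition}[{\cite[Theorem 1.2 and Corollary 5.1]{Chu19}}]\label{chung}
A sequence of two weighted blow-ups of $\mathrm{Gr}(2,5)$ gives an orbifold with a small birational morphism onto $\bM(V_5,3)$. The intersection Poincar\'e polynomial of $\bM(V_5,3)$ is
\[
1+3t^2+8t^4+10t^6+8t^8+3t^{10}+t^{12}.
\]
\end{proposition}

Here too all classes are of Tate type. This raises two questions. Does the intersection cohomology of $\bM(V_5,d)$ stay combinatorial in all degrees? For which targets can one always compute it from a small orbifold desingularization? We answer both.

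\subsection{Results}
For $g\geq1$, the space $M_{0,2g+2}$ parameterizes double covers of $\PP^1$ of genus $g$ with ordered branch points. Let $\VV$ be the variation of Hodge structure given by their first cohomology. It is defined only up to a quadratic twist, but for even $n$ the power $\VV^{\otimes n}$ is canonical and $\fS_{2g+2}$-equivariant. Its \emph{pure cohomology} is the part of lowest weight,
\[
\mathsf P_{g,n}=\bigoplus_k W_{k+n}\rH^k(M_{0,2g+2},\VV^{\otimes n}).
\]
For a congruence subgroup $\Gamma$, let $\mathsf S_k(\Gamma)$ be the rational Hodge structure attached to the cusp forms of weight $k$. Its Hodge types are $(k-1,0)$ and $(0,k-1)$. We say that one Hodge structure \emph{occurs in} another if a Tate twist of the first is a Hodge substructure of the second.

\begin{theorem}\label{main}
Write $\IH^*(d)=\IH^*(\bM(V_5,d),\QQ)$.
\begin{enumerate}
\item For every $g\geq1$ and every even $n\geq0$, the Hodge structure $\mathsf P_{g,n}$ occurs in $\IH^*(d)$ for all sufficiently large $d$. In particular, so does $\mathsf S_k(\Gamma(2))$ for every even $k\geq 2$.
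\item The Hodge structure $\mathsf S_8(\Gamma_0(2))$ occurs in $\IH^*(d)$ for all $d\geq27$. The Hodge structure $\mathsf S_{12}(\mathrm{SL}_2(\ZZ))$ of Ramanujan's form $\Delta$ occurs for all $d\geq53$.
\item The odd part of $\IH^*(d)$ is non-zero for all $d\geq27$, and its dimension grows at least exponentially with $d$.
\end{enumerate}
\end{theorem}

Thus the genus zero curves on a single rigid threefold carry the pure cohomology of the hyperelliptic moduli spaces of every genus. This restricts all possible desingularizations.

\begin{corollary}\label{cor}
Let $d\geq27$, and let $Y\to\bM(V_5,d)$ be a birational morphism from a projective variety with finite quotient singularities. Then $Y$ has odd cohomology, and $h^{k+7,k}(Y)\neq0$ for some $k$. In particular, $Y$ has no paving by affine spaces. If $Y$ is smooth, its derived category has no full exceptional collection.
\end{corollary}

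The second result applies to every rationally connected target. It is a converse to Kontsevich's smoothness theorem.

\begin{theorem}\label{convex}
Let $X$ be a smooth projective rationally connected variety of dimension at least two. The following are equivalent.
\begin{enumerate}
\item $X$ is convex.
\item Every $\bM(X,\beta)$ has finite quotient singularities.
\item Every $\bM(X,\beta)$ admits a small proper birational morphism from a variety with finite quotient singularities.
\end{enumerate}
More precisely, suppose that $X$ is not convex, and fix an integer $c$. Then some $\bM(X,\beta)$ has a singular point at which it is a hypersurface whose singular locus has codimension at least $c$.
\end{theorem}

According to the recent preprint \cite{JL26}, condition (1) holds only when $X$ is homogeneous. We do not use that result.

The proof of Theorem \ref{main} starts from the multiple covers of non-free lines. For $d=3$, these form the intersection of the two components of the Kontsevich space (\cite[Proposition 4.1]{Chu19}). We attach $b=a-2$ free curves to a degenerate cover of even degree $a$. At the resulting map, the moduli space is the product of a smooth germ and a quadric cone of rank $a$ (Proposition \ref{cone}). The two rulings of this cone give a rank one local system in the stalks of the intersection complex. On a suitable torus fixed locus, the rulings form the double cover
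\begin{equation}\label{resultant}
\rho^2=\prod_{i=1}^a\prod_{j=1}^b(z_i-w_j).
\end{equation}
Hyperbolic localization places the anti-invariant cohomology of this cover in $\IH^*(d)$. For fixed $z_1,\dots,z_a$, the cover is a quotient of the $b$-th power of the hyperelliptic curve branched at the $z_i$. This is where the modular forms come from.

The localization theorem is due to Kirwan and Braden (\cite{Kir88,Bra03}). The passage from rulings of quadrics to hyperelliptic curves is classical (\cite{Rei72}). Fixed loci of maps with many lines through one point play a central role in \cite{BO03}, and the use of free curves to remove obstructions comes from \cite{GHS03}. Singularities of Kontsevich spaces of hypersurfaces are studied in \cite{Sta03}.

Curves of higher genus have appeared before in genus zero problems. Rational curves in $\mathrm{Hilb}^2(\PP^2)$ give hyperelliptic curves (\cite{Gra01}), and rational curves in $V_5$ give trigonal curves (\cite{TZ08}). Cusp forms are known to occur in the desingularized spaces of genus one stable maps, where they come from the moduli of the source curve (\cite{Son26}). In Theorem \ref{main} they come from the singularities of the moduli space.

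\subsection{Contents of the paper}
Section \ref{sec:pre} recalls hyperbolic localization, the lines in $V_5$, and the obstruction theory of stable maps. In Section \ref{sec:fixed} we construct the fixed loci and find the singularities along them. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{sec:ih}. Theorem \ref{convex} is proved in Section \ref{sec:convex}, which depends only on Section \ref{sec:def}.

\begin{notation}
\begin{itemize}
\item We work over $\CC$. Singular and intersection cohomology have rational coefficients.
\item The complex $\IC_Y$ is normalized to be $\QQ$ in degree zero on the smooth locus of $Y$.
\item A proper birational morphism is \emph{small} if, for each $k>0$, the locus over which the fibers have dimension at least $k$ has codimension greater than $2k$.
\item For a double cover, a superscript $-$ denotes the anti-invariant part of cohomology.
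\item Polarizable pure Hodge structures form a semisimple category. We therefore identify subquotients with substructures.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Summary of the result in \cite{Bra03}}
Let $\CC^*$ act on a normal projective variety $Y$, with fixed locus $Y^0$. For each connected component of $Y^0$, consider the set of points $y$ for which $\lim_{t\to\infty}t\cdot y$ lies in that component. Let $Y^-$ be the disjoint union of these locally closed sets. Write $i:Y^0\to Y^-$ and $j:Y^-\to Y$ for the natural maps, and put
\[
K_Y^{\mathrm{loc}}=i^!j^*\IC_Y .
\]

\begin{proposition}[\cite{Kir88,Bra03}]\label{braden}
The complex $K_Y^{\mathrm{loc}}$ underlies a pure complex of Hodge modules of weight zero. It is therefore a direct sum of shifted intersection complexes of polarizable variations of Hodge structure. There is an isomorphism of graded Hodge structures
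\[
\IH^*(Y)\cong\rH^*(Y^0,K_Y^{\mathrm{loc}}).
\]
\end{proposition}
\begin{proof}
Purity is established in the proof of \cite[Theorem 2]{Bra03}, which we apply to the inverse action. The decomposition follows by \cite{Sai90}. Braden also identifies $K_Y^{\mathrm{loc}}$ with $\pi_!j^*\IC_Y$, where $\pi:Y^-\to Y^0$ is the limit map. Hence the group $\rH^k(Y^0,K_Y^{\mathrm{loc}})=\rH^k_c(Y^-,j^*\IC_Y)$ is pure of weight $k$. By additivity of compactly supported cohomology, the alternating sums of these groups and of the groups $\IH^k(Y)$ agree in the Grothendieck group of polarizable Hodge structures. Comparing the parts of weight $k$ proves the last claim.
\end{proof}

\subsection{Lines in $V_5$}\label{sec:lines}
We use the following description of $V_5$.

\begin{proposition}[\cite{MU83,FN89}]\label{lines}
In the space $\PP^6$ of binary sextics, $V_5$ is the closure of the $\mathrm{PGL}_2$-orbit of $xy(x^4-y^4)$. The other orbits in $V_5$ are the surface $D=\mathrm{PGL}_2\cdot x^5y$ and the curve $\mathrm{PGL}_2\cdot x^6$.
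\begin{enumerate}
\item The Hilbert scheme of lines is $\PP^2$. The evaluation map $\ev:\cZ\to V_5$ of the universal line is finite of degree three. Exactly two lines pass through each point of $D$.
\item The tangent lines of the curve $\mathrm{PGL}_2\cdot x^6$ have normal bundle $\cO(1)\oplus\cO(-1)$. They are called \emph{non-free}. All other lines have trivial normal bundle.
\end{enumerate}
\end{proposition}

Let $\CC^*$ act by $t\cdot x^{6-k}y^k=t^kx^{6-k}y^k$, and put
\[
p=[x^5y],\qquad p'=[xy^5],\qquad L=\langle x^6,x^5y\rangle,\qquad \ell=\langle x^5y,xy^5\rangle .
\]
The two lines through $p$ are $L$ and $\ell$. The line $L$ is non-free, and $\ell$ is free because it meets the open orbit. The weights of $T_pD$ are $-1$ and $1$, and the weight of $T_p\ell$ is $4$. Let $\eta\in T_p^*V_5$ be a non-zero covector which vanishes on $T_pD$. Then
\begin{equation}\label{transverse}
\eta(T_p\ell)\neq0 .
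\end{equation}

\begin{lemma}\label{fold}
Let $N$ be the kernel of the differential of $\ev$ at $(L,p)\in\cZ$. Then $N$ is one-dimensional and has weight $2$. There is an identification $N=\CC$ with the following property. If a second order arc in $\cZ$ is tangent to $s\in N$, then its image in $V_5$ has the form $p+\epsilon^2v$ with $\eta(v)=s^2$.
\end{lemma}
\begin{proof}
The map $\ev$ is \'etale at $(\ell,p)$, since the normal bundle of $\ell$ is trivial. So it has local degree two at $(L,p)$. A finite map of degree two between smooth germs has the form $(s,u_1,u_2)\mapsto(s^2,u_1,u_2)$ in suitable coordinates. The image of its differential contains $T_pD$ by equivariance, and hence equals $T_pD$. This proves the statement about arcs. It also gives an equivariant isomorphism $N^{\otimes2}\cong T_pV_5/T_pD$, and the latter space has weight $4$.
\end{proof}

\begin{proposition}[{\cite[Theorem 7.9]{LT19}}]\label{components}
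For $d\geq2$, the space $\cM(V_5,d)$ has two irreducible components. One is $\bM(V_5,d)$, and the other consists of the maps whose image is a line.
\end{proposition}

\subsection{Deformation theory of stable maps}\label{sec:def}
Let $f:C\to X$ be a map from a connected nodal curve of genus zero to a smooth projective variety. Its obstruction space is
\[
\Ob(f)=\Ext^2([f^*\Omega_X\to\Omega_C],\cO_C)
=\mathrm{Coker}\bigl(\Ext^1(\Omega_C,\cO_C)\to\rH^1(f^*T_X)\bigr).
\]
By Serre duality,
\begin{equation}\label{dual}
\Ob(f)^*=\mathrm{Ker}\bigl(\rH^0(f^*\Omega_X\otimes\omega_C)\to\rH^0(\Omega_C\otimes\omega_C)\bigr).
\end{equation}
Suppose that $f$ is stable, and put $e=-K_X\cdot f_*[C]+\dim X-3$. The deformation space of $f$ is cut out in a smooth germ of dimension $e+\dim\Ob(f)$ by $\dim\Ob(f)$ equations without linear terms (\cite[Section 1]{LT98}). If $f$ has no automorphisms, this is the germ of $\cM(X,\beta)$ at $f$. For maps of degree $d$ to $V_5$, we have $e=2d$.

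We call a pointed map $f:(C,w)\to X$ \emph{free} if $\rH^1(f^*T_X(-w))=0$. This is an open condition, and it holds if $f^*T_X$ is globally generated. At a free pointed map, both the moduli stack and its evaluation map to $X$ are smooth. The next lemma is a dual form of the computation in \cite[Section 2]{GHS03}.

\begin{lemma}\label{teeth}
Let $C=C_0\cup C_1\cup\dots\cup C_k$, where $C_1,\dots,C_k$ are disjoint connected curves attached to $C_0$ at smooth points $w_1,\dots,w_k$ of $C_0$. Suppose that $f|_{(C_j,w_j)}$ is free for each $j\geq1$. Let $v_j\in T_{f(w_j)}X$ be the image of a generator of $T_{w_j}C_j$. Define linear forms on $\Ob(f|_{C_0})^*$, up to scalars, by $\lambda_j(\xi)=\xi(w_j)(v_j)$. Then
\[
\Ob(f)^*=\{\xi\in\Ob(f|_{C_0})^*\mid\lambda_1(\xi)=\dots=\lambda_k(\xi)=0\}.
\]
Suppose in addition that $C_0=\PP^1$. Then a first order deformation of $C$ with smoothing parameters $t_j$ at the nodes $w_j$ lifts to a deformation of $f$ if and only if $\sum t_j\lambda_j=0$, for a suitable scaling of the $\lambda_j$.
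\end{lemma}
\begin{proof}
The restriction of $\xi\in\rH^0(f^*\Omega_X\otimes\omega_C)$ to $C_j$ lies in the dual of $\rH^1(C_j,f^*T_X(-w_j))$, which is zero. So $\xi$ vanishes on $C_j$, and its restriction to $C_0$ has no pole at $w_j$. Thus
\[
\rH^0(C,f^*\Omega_X\otimes\omega_C)=\rH^0(C_0,f^*\Omega_X\otimes\omega_{C_0}).
\]
Near $w_j$, write $C=\{uu'=0\}$ with $u$ a coordinate on $C_0$, and let $\theta$ generate $\omega_C$. In local coordinates $x_m$ on $X$, write
\[
x_m\circ f=\alpha_m(u)+\beta_m(u'),\qquad \xi=\sum_m u\,a_m(u)\,dx_m\otimes\theta .
\]
Since $u^2du'=0$ and $uu'=0$, the image of $\xi$ in $\Omega_C\otimes\omega_C$ is
\[
\Bigl(u\sum_m a_m\,d\alpha_m+\Bigl(\sum_m a_m(0)\frac{d\beta_m}{du'}(0)\Bigr)u\,du'\Bigr)\otimes\theta .
\]
The first term is the image of $\xi$ for the map $f|_{C_0}$. The form $u\,du'$ spans the torsion of $\Omega_C$ at $w_j$, and its coefficient is $\lambda_j(\xi)$. The first claim now follows from \eqref{dual}.

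If $C_0=\PP^1$, the first term always vanishes, since $\rH^0(\omega_{\PP^1}^{\otimes2})=0$. The map in \eqref{dual} is then $(\lambda_1,\dots,\lambda_k)$, with values in the torsion at the nodes. This torsion is dual to the space of smoothing parameters, which gives the second claim.
\end{proof}

\section{Torus fixed maps in $\bM(V_5,d)$}\label{sec:fixed}

\subsection{Bouquets of lines}

\begin{definition}
A \emph{tooth} is a pointed stable map $(C,w)\to(\ell,p)$ of genus zero with the following properties.
\begin{enumerate}
\item The component containing $w$ maps isomorphically onto $\ell$. Every other component either maps isomorphically onto $\ell$, or is contracted and contains exactly three nodes.
\item Every node maps to $p$ or $p'$.
\item The pointed map has no non-trivial automorphism.
\end{enumerate}
\end{definition}

As a pointed map to $V_5$, a tooth is fixed by $\CC^*$. It is free because $T_{V_5}|_\ell$ is globally generated.

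\begin{lemma}\label{count}
The number $\tau_m$ of teeth of degree $m$ satisfies $\tau_1,\tau_2,\tau_3\geq1$, and $\tau_m\geq\tau_{m-1}+\tau_{m-2}$ for $m\geq4$.
\end{lemma}
\begin{proof}
Interchanging $x$ and $y$ turns a tooth based at $p$ into one based at $p'$. Start with a copy of $\ell$ marked at $p$. At its point $p'$ we may attach any tooth of degree $m-1$ based at $p'$. Alternatively, we may attach there a contracted component which carries two teeth based at $p'$, of degrees $1$ and $m-2$. For $m\geq4$ these two degrees differ, so no automorphism is created.
\end{proof}

For the rest of this section, fix an even integer $b\geq4$ and pairwise non-isomorphic teeth $C_1,\dots,C_b$ of degrees $d_1,\dots,d_b$. Put
\[
a=b+2,\qquad d=a+d_1+\dots+d_b .
\]
To a point $u=(z_1,\dots,z_a;w_1,\dots,w_b)\in M_{0,a+b}$ we associate a stable map $f_u$ of degree $d$, which we call a \emph{bouquet}. It is built as follows.
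\begin{itemize}
\item The curve $\PP^1$ which carries the marked points is contracted to $p$.
\item A copy of the pointed line $(L,p)$ is attached at each $z_i$.
\item The tooth $C_j$ is attached at $w_j$.
\end{itemize}
The map $f_u$ is fixed by $\CC^*$. The teeth are distinct and $b\geq3$, so $f_u$ has no automorphisms and determines $u$ up to a permutation of the $z_i$. We obtain an injective morphism
\[
U:=M_{0,a+b}/\fS_a\longrightarrow\cM(V_5,d).
\]
The same gluing extends it to a finite morphism on $\overline U=\Mb_{0,a+b}/\fS_a$. Hence $\overline U$ is the normalization of the closure of the image of $U$.

\subsection{Obstruction of a bouquet}

\begin{lemma}\label{ob}
\begin{enumerate}
\item Let $f_0:C_0\to V_5$ be a genus zero map of degree $a$ onto a non-free line. Then $\dim\Ob(f_0)=a-1$.
\item The space $\Ob(f_u)^*$ is one-dimensional. It has a generator $\xi$ whose restriction to the central $\PP^1$ is $\eta\otimes\varpi$, where
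\[
\varpi=\frac{\prod_j(z-w_j)}{\prod_i(z-z_i)}\,dz .
\]
Here $z$ is any coordinate in which all marked points are finite.
\end{enumerate}
\end{lemma}
\begin{proof}
The restriction of $\Omega_{V_5}$ to a non-free line is $\cO(1)\oplus\cO(-1)\oplus\cO(-2)$. The last two summands contribute nothing to $\rH^0(f_0^*\Omega_{V_5}\otimes\omega_{C_0})$, because their duals are globally generated. The summand $\cO(1)$ lies in the conormal bundle, so it maps to zero in $\Omega_{C_0}$. By \eqref{dual},
\[
\Ob(f_0)^*=\rH^0(f_0^*\cO(1)\otimes\omega_{C_0}).
\]
Since $\rH^0(f_0^*\cO(-1))=0$, this space has dimension $a-1$ by Riemann--Roch.

For (2), let $C_0$ be the union of the central $\PP^1$ and the $a$ copies of $L$. The summand $\cO(1)$ annihilates all global sections of $T_{V_5}|_L$, including the vector fields of $\mathrm{PGL}_2$. So its fiber at $p$ is spanned by $\eta$. The line bundle $f_0^*\cO(1)\otimes\omega_{C_0}$ is trivial on each copy of $L$. Restriction to the central component therefore gives an isomorphism
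\[
\Ob(f_0)^*\cong\eta\otimes\rH^0(\PP^1,\omega_{\PP^1}(z_1+\dots+z_a)).
\]
By Lemma \ref{teeth} and \eqref{transverse}, the subspace $\Ob(f_u)^*$ consists of the forms which vanish at $w_1,\dots,w_b$. As $b=a-2$, these are the multiples of $\varpi$.
\end{proof}

The residues of $\varpi$ are all non-zero. We denote them by
\begin{equation}\label{residues}
c_i=\frac{\prod_j(z_i-w_j)}{\prod_{k\neq i}(z_i-z_k)} .
\end{equation}
A vector $s=(s_1,\dots,s_a)\in N^{\oplus a}$ defines a first order deformation of $f_u$. We move the $i$-th copy of $(L,p)$ by $s_i$ and keep the rest of the map fixed. This is possible because the attaching points stay at $p$ to first order. In this way $N^{\oplus a}$ embeds equivariantly in the tangent space at $f_u$.

\begin{proposition}\label{cone}
The spaces $\cM(V_5,d)$ and $\bM(V_5,d)$ coincide near $f_u$. Their analytic germ at $f_u$ is
\[
\{\zeta_1^2+\dots+\zeta_a^2=0\}\times\CC^{2d+1-a}\subset\CC^a\times\CC^{2d+1-a}.
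\]
The subspace $N^{\oplus a}$ is a complement to the tangent space of the singular locus $Z$. The normal cone to $Z$ at $f_u$ is
\[
\{c_1s_1^2+\dots+c_as_a^2=0\}\subset N^{\oplus a}.
\]
\end{proposition}
\begin{proof}
By Lemma \ref{ob}, the germ of $\cM(V_5,d)$ is defined in $\CC^{2d+1}$ by one equation $W$ without linear terms. Let $W_2$ be its quadratic part.

\emph{Step 1: the restriction of $W_2$ to $N^{\oplus a}$.}
A tangent vector $s$ extends to second order if and only if $W_2(s)=0$. Let $s\in N^{\oplus a}$, and first extend the domain $C$ trivially. The obstruction to extending the map is a class $o(s)\in\rH^1(f_u^*T_{V_5})$. Other extensions of the domain change this class by the image of $\Ext^1(\Omega_C,\cO_C)$. So $s$ extends if and only if $\langle\xi,o(s)\rangle=0$.

Since $\cZ$ is smooth, each of the $a$ pointed lines extends to second order. By Lemma \ref{fold}, the attaching point of the $i$-th line moves to $p+\epsilon^2v_i$, with $\eta(v_i)=s_i^2$. The vectors $v_i$ measure the failure of these extensions to glue to the rest of the map. Let $\nu$ be the normalization of $C$ at the nodes $z_i$. Up to sign, $o(s)$ is the image of $(v_i)$ under the connecting map of
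\[
0\to f_u^*T_{V_5}\to\nu_*\nu^*f_u^*T_{V_5}\to\bigoplus_{i=1}^aT_pV_5\to0 .
\]
The Serre dual of this connecting map takes residues at the nodes. Hence
\[
\langle\xi,o(s)\rangle=\pm\sum_i c_i\,\eta(v_i)=\pm\sum_ic_is_i^2 .
\]
Thus $W_2|_{N^{\oplus a}}$ has the same zeros as the irreducible form $\sum c_is_i^2$, and so is a non-zero multiple of it. By the splitting lemma, there are coordinates in which
\[
W=\zeta_1^2+\dots+\zeta_a^2+W'(\zeta_{a+1},\dots,\zeta_{2d+1}).
\]

\emph{Step 2: the vanishing of $W'$.}
It suffices to show that the critical locus of $W$ has dimension at least $2d+1-a$. The non-free lines form a smooth rational curve. So the $b$-pointed stable maps of degree $a$ onto non-free lines form a smooth stack of dimension $1+(2a-2+b)$. At the $j$-th marked point, attach a free pointed map of degree $d_j$. Evaluation is smooth at free maps, so this adds $2d_j-2$ to the dimension. We obtain a smooth family of dimension
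\[
(2a-1+b)+\sum_j(2d_j-2)=2d-1-b=2d+1-a .
\]
It contains $f_u$, and its map to $\cM(V_5,d)$ has finite fibers.

For every member $f$ of this family, $\Ob(f)^*$ is cut out by $a-2$ linear conditions in a space of dimension $a-1$, by Lemmas \ref{teeth} and \ref{ob}. Hence $\Ob(f)\neq0$, and the tangent space at $f$ has dimension at least $2d+1$. For $f$ near $f_u$ this means that $dW(f)=0$. Therefore $W'=0$.

The germ is now seen to be reduced and irreducible. The image of $f_u$ is not a line, so this is the germ of $\bM(V_5,d)$ by Proposition \ref{components}.
\end{proof}

\begin{lemma}\label{fixed}
Near $f_u$, the fixed locus of $\CC^*$ is smooth and is identified with $U$.
\end{lemma}
\begin{proof}
We bound the weight zero part of the tangent space at $f_u$. The smoothing parameter of a node has weight $-1$, $\pm4$ or $\pm8$. So a tangent vector of weight zero preserves every node. It is then determined by the deformations that it induces on the pointed components.

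The torus has finitely many fixed points and fixed lines in $\PP^6$. Since $V_5$ and its Hilbert scheme of lines are smooth, their tangent spaces at fixed points have no weight zero. The same holds for the tangent spaces of $L$ and $\ell$ at the nodes. Only the moduli of the contracted pointed curves remain. All of these curves except the central one have three special points.

So the weight zero part has dimension at most $a+b-3=\dim U$. Hence the fixed locus is smooth at $f_u$, and agrees there with the closure of the image of $U$. The normalization $\overline U$ of this closure maps isomorphically over its smooth points, which proves the claim.
\end{proof}

\subsection{The rulings of the normal cone}\label{sec:rulings}
We describe the cover \eqref{resultant} for any even $r\geq 4$ in place of $a$. On $M_{0,r+b}$, choose the coordinate in which $(w_1,w_2,w_3)=(0,1,2)$, and put
\[
R=\prod_{i=1}^r\prod_{j=1}^b(z_i-w_j).
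\]
Let $Y_{r,b}$ be the normalization of $\Mb_{0,r+b}$ in the extension $\rho^2=R$. The group $\fS_r$ acts on $Y_{r,b}$ by permuting the $z_i$ and fixing $\rho$.

Since $r$ and $b$ are even, $R$ has poles of even order along $z_i=\infty$ and $w_j=\infty$. So the branch divisor lies in the boundary, which has normal crossings. Locally, $Y_{r,b}$ is obtained by taking the square root of a product of distinct coordinates. It therefore has finite quotient singularities.

A smooth quadric of even dimension has two \emph{rulings}, that is, two families of maximal linear subspaces. The rulings of the normal cones in Proposition \ref{cone} form an \'etale double cover of $U$.

\begin{lemma}\label{rulings}
This cover is the restriction of $Y_{a,b}/\fS_a\to\overline U$ to $U$.
\end{lemma}
\begin{proof}
It suffices to compare the two covers over a dense open set. The rulings of $\sum c_is_i^2$ correspond to the solutions of $\delta^2=(-1)^{a/2}\prod c_i$. A permutation of the $z_i$ also permutes the $s_i$. It acts on $\det N^{\oplus a}$ by its sign, and so it multiplies $\delta$ by its sign. Put $\mathrm{Vd}=\prod_{i<k}(z_i-z_k)$. By \eqref{residues},
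\[
\prod_ic_i=(-1)^{a/2}R/\mathrm{Vd}^2 .
\]
Thus $\rho=\delta\cdot\mathrm{Vd}$ is invariant under $\fS_a$ and satisfies $\rho^2=R$.
\end{proof}

\section{Intersection cohomology of $\bM(V_5,d)$}\label{sec:ih}

\subsection{The contribution of the bouquets}

\begin{proposition}\label{summand}
Let $b\geq4$ be even, and let $a=b+2$. Each set of $b$ distinct teeth of total degree $d-a$ gives a Hodge substructure of $\IH^*(\bM(V_5,d))$ which is a Tate twist of
\[
\bigl(\rH^*(Y_{a,b})^-\bigr)^{\fS_a}.
\]
The sum of these substructures over all such sets of teeth is direct.
\end{proposition}
\begin{proof}
Let $Y$ be the normalization of $\bM(V_5,d)$. It has the same intersection cohomology. By Proposition \ref{cone}, it is isomorphic to $\bM(V_5,d)$ near $U$. By Lemma \ref{fixed}, $U$ is open in $Y^0$. We compute the restriction of $K_Y^{\mathrm{loc}}$ to $U$.

At the vertex of the affine cone over a smooth projective variety, the stalk of the intersection complex is the primitive cohomology of that variety. Hence, near $U$, the complex $\IC_Y|_Z$ has exactly two non-zero cohomology sheaves. One is $\QQ$, in degree zero. The other is a rank one local system $\LL$ in degree $a-2$, spanned by the difference of the two rulings.

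Choose an invariant affine neighborhood of $f_u$. The normal space $N^{\oplus a}$ has weight $2$ by Lemma \ref{fold}. So the ideal of $Z$ at $f_u$ is generated by functions $\varphi$ with $\varphi(t\cdot y)=t^2\varphi(y)$. Such a function vanishes at every point which has a limit in this neighborhood as $t\to\infty$. Thus $Y^-$ coincides near $f_u$ with the corresponding set for the smooth variety $Z$. In particular, it is smooth there (\cite{BB73}).

It follows that, near $U$, the complex $j^*\IC_Y$ has locally constant cohomology sheaves on a smooth variety, in which $U$ is a smooth subvariety. On such a complex, $i^!$ is restriction followed by an even shift and a Tate twist. Therefore $K_Y^{\mathrm{loc}}|_U$ has two non-zero cohomology sheaves, whose underlying local systems are $\QQ$ and $\LL|_U$.

Let $F$ be the closure of $U$ in $Y$. By Proposition \ref{braden}, a shift of the intersection complex of $F$ with coefficients in $\LL$ is a summand of $K_Y^{\mathrm{loc}}$. A rational variation of Hodge structure of rank one is determined by its local system up to a Tate twist. So $\IH^*(F,\LL)$ occurs in $\IH^*(Y)$. The normalization of $F$ is $\overline U$, and $Y_{a,b}/\fS_a$ has finite quotient singularities. Lemma \ref{rulings} now gives
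\[
\IH^*(F,\LL)=\IH^*(\overline U,\LL)=\rH^*(Y_{a,b}/\fS_a)^- .
\]
Different sets of teeth give different subvarieties $F$, and hence different summands of $K_Y^{\mathrm{loc}}$.
\end{proof}

\subsection{Hyperelliptic curves}
In Proposition \ref{summand}, the points $z_i$ are unordered and their number is tied to $b$. We remove both restrictions by letting them collide in groups of odd size.

\begin{proposition}\label{collision}
Let $a,b\geq4$ be even, and let $r=2g+2\geq4$. Suppose that $a=m_1+\dots+m_r$, where each $m_k$ is a positive odd integer less than $a/2$. Let $G\subset\fS_r$ be the stabilizer of $(m_1,\dots,m_r)$. Then $\mathsf P_{g,b}^{\,G}$ occurs in $(\rH^*(Y_{a,b})^-)^{\fS_a}$.
\end{proposition}
\begin{proof}
Let $B\subset\Mb_{0,r+b}$ be the preimage of $M_{0,r}$ under the map which forgets the $w_j$. Let $Y_B\subset Y_{r,b}$ be the preimage of $B$.

\emph{Step 1: the cohomology of $Y_B$.}
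Let $\cP\to M_{0,r}$ be the universal $\PP^1$, and choose a double cover $\cC\to\cP$ branched along the $r$ sections. Write $\cC^b$ and $\cP^b$ for the fiber powers. Let $A\subset(\ZZ/2)^b$ be the subgroup of elements with sum zero. Then $\cC^b/A$ is a double cover of $\cP^b$, and the K\"unneth formula gives
\[
\rH^{k+b}(\cC^b/A)^-=\rH^k(M_{0,r},\VV^{\otimes b}).
\]

In the coordinate of Section \ref{sec:rulings}, a fiber of $\cC$ has the equation $y^2=\prod_i(w-z_i)$. The function $y$ is determined up to sign, independently of the order of the $z_i$. Since $b$ is even, the product of its values at the $b$ points is a well-defined $\fS_r$-invariant square root of $R$. Thus the proper birational map $B\to\cP^b$ lifts to an equivariant proper birational map $Y_B\to\cC^b/A$.

Both spaces are rational homology manifolds, so pull-back on cohomology is injective. Moreover, $W_k\rH^k(Y_B)$ is the image of $\rH^k(Y_{r,b})$. It follows that $\mathsf P_{g,b}^{\,G}$ is a Hodge substructure of the image of the restriction map
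\[
\mathrm{res}:\bigl(\rH^*(Y_{r,b})^-\bigr)^G\longrightarrow\rH^*(Y_B)^- .
\]
It remains to factor this map through a Tate twist of $(\rH^*(Y_{a,b})^-)^{\fS_a}$.

\emph{Step 2: a boundary stratum.}
Divide the markings $z_1,\dots,z_a$ into blocks of sizes $m_1,\dots,m_r$. Let $\Theta\subset\Mb_{0,a+b}$ be the closed stratum where each block of size at least three is separated from all other markings by a node. Then
\[
\Theta=\Mb_{0,r+b}\times\Phi,\qquad \Phi=\prod_{m_k\geq3}\Mb_{0,m_k+1}.
\]
The function $R$ is a unit at the generic point of $\Theta$. Its restriction is $\prod_{k,j}(z_k-w_j)^{m_k}$, where $z_k$ now denotes the position of the $k$-th block. As the $m_k$ are odd, this differs from the function defining $Y_{r,b}$ by the square of a $G$-invariant function. The branch divisor is transversal to $\Theta$. Hence the preimage of $\Theta$ in $Y_{a,b}$ is $Y_{r,b}\times\Phi$, compatibly with the stabilizer $\fS_\Theta\subset\fS_a$ of $\Theta$. Let
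\[
\iota:Y_{r,b}\times\Phi\hookrightarrow Y_{a,b}
\]
be the inclusion. Its normal bundle is pulled back from that of $\Theta$.

We claim that no other $\fS_a$-translate of $\Theta$ meets $B\times\Phi$. Suppose that a curve in $B\times\Phi$ lies on a translate, and let $J$ be a block of that translate with $|J|\geq3$. Two sets of $z$-markings which are cut off by nodes are nested or disjoint. So $J$ is contained in one of our blocks, or is a union of at least two of them. In the second case, at most one of our blocks lies outside $J$, because the stabilized $r$-pointed curve is smooth. Then $|J|>a/2$, which is impossible. Thus the translated partition refines ours. The two partitions have the same number of blocks, so they are equal.

\emph{Step 3: the factorization.}
For $m_k\geq3$, let $\psi_k$ and $\psi_k'$ be the cotangent classes at the $k$-th node, on $\Mb_{0,m_k+1}$ and on $\Mb_{0,r+b}$ respectively. All products below are over these $k$. For $\alpha\in(\rH^*(Y_{r,b})^-)^G$, put
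\[
\Psi(\alpha)=\sum_{\sigma\in\fS_a/\fS_\Theta}\sigma_*\iota_*\Bigl(\alpha\boxtimes\prod_k\psi_k^{m_k-3}\Bigr)\in\bigl(\rH^*(Y_{a,b})^-\bigr)^{\fS_a}.
\]
Restrict this class to $Y_B\times\Phi$. By Step 2, only the term $\sigma=1$ survives. By the self-intersection formula, the restriction is
\[
\mathrm{res}(\alpha)\cdot\prod_k\psi_k^{m_k-3}(-\psi_k-\psi_k').
\]
Since $\int_{\Mb_{0,m+1}}\psi^{m-2}=1$, integration over $\Phi$ gives $\pm\mathrm{res}(\alpha)$. All these maps are morphisms of Hodge structures up to Tate twists. This is the required factorization.
\end{proof}

\subsection{The proof of Theorem \ref{main}}
We recall the case $g=1$. The curve $M_{0,4}$ is the modular curve of $\Gamma(2)$. For even $n$, the Eichler--Shimura isomorphism gives
\[
W_{n+1}\rH^1(M_{0,4},\mathrm{Sym}^n\VV)=\mathsf S_{n+2}(\Gamma(2))
\]
(\cite{Del71}, \cite[Section 12]{Zuc79}). The Klein subgroup of $\fS_4$ lifts to translations of the genus one curve, so it acts trivially. The quotient $\fS_3=\mathrm{SL}_2(\ZZ/2)$ acts in the usual way. Consequently,
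\begin{equation}\label{es}
\mathsf S_{n+2}(\Gamma_G)\subset\mathsf P_{1,n}^{\,G},
\end{equation}
where $\Gamma_G\subset\mathrm{SL}_2(\ZZ)$ is the preimage of the image of $G$ in $\fS_3$.

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that there are $b$ distinct teeth of some total degree. Then there are $b$ distinct teeth of every larger total degree, since we can replace a tooth of maximal degree by any tooth of larger degree.

(1) Put $r=2g+2$. Choose an even integer $m\geq r$ with $rm-2\geq n$, and put $a=rm$ and $b=a-2$. The $r$ numbers
\[
m\pm1,\quad m\pm3,\quad\dots,\quad m\pm(r-1)
\]
are positive, odd, distinct and less than $a/2$, and their sum is $a$. So Proposition \ref{collision} applies with $G$ trivial. By Lemma \ref{count} and Proposition \ref{summand}, $\mathsf P_{g,b}$ occurs in $\IH^*(d)$ for all large $d$. The polarization of $\VV$ makes a Tate twist of $\VV^{\otimes n}$ a direct summand of $\VV^{\otimes b}$. Hence $\mathsf P_{g,n}$ occurs as well. The statement about cusp forms follows from \eqref{es}.

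(2) By Lemma \ref{count}, there are distinct teeth of degrees
\[
1,\ 2,\ 3,\ 4,\ 4,\ 5,\ 5,\ 5,\ 6,\ 6 .
\]
The first six have total degree $19$, and all ten have total degree $41$.

Take $(a,b)=(8,6)$ and the partition $8=1+1+3+3$. The image of $G$ in $\fS_3$ has order two, so $\Gamma_G$ is conjugate to $\Gamma_0(2)$. Propositions \ref{summand} and \ref{collision}, together with \eqref{es}, show that $\mathsf S_8(\Gamma_0(2))$ occurs for $d\geq8+19=27$.

Next take $(a,b)=(12,10)$ and $12=3+3+3+3$. Now $G=\fS_4$ and $\Gamma_G=\mathrm{SL}_2(\ZZ)$. So $\mathsf S_{12}(\mathrm{SL}_2(\ZZ))$ occurs for $d\geq12+41=53$.

(3) The space of cusp forms of weight $8$ for $\Gamma_0(2)$ is spanned by
\[
q\prod_{k\geq1}(1-q^k)^8(1-q^{2k})^8 .
\]
Thus $\mathsf S_8(\Gamma_0(2))$ has rank two and weight $7$. Since $\IH^k(d)$ is pure of weight $k$, its Tate twists lie in odd degrees. Fix five teeth of degrees $1,2,3,4,4$, and let the sixth be any tooth of degree $d-22\geq5$. By the last statement of Proposition \ref{summand}, the odd part of $\IH^*(d)$ has dimension at least $2\tau_{d-22}$. This grows exponentially by Lemma \ref{count}.
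\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By the decomposition theorem (\cite{Sai90}), $\IH^*(d)$ is a Hodge substructure of $\rH^*(Y)$. So $\mathsf S_8(\Gamma_0(2))$ occurs in $\rH^*(Y)$, which proves the first assertion. A projective variety paved by affine spaces has no odd cohomology. A smooth projective variety with a full exceptional collection has Hochschild homology only in degree zero, and hence has $h^{k,l}=0$ for $k\neq l$.
\end{proof}

We have found summands of $\IH^*(d)$, but not the whole group, and we do not claim that the bounds $27$ and $53$ are sharp.

\begin{question}
What is the least $d$ for which $\IH^*(\bM(V_5,d))$ is not of Tate type? By Proposition \ref{chung} and Theorem \ref{main}, the case $d=3$ is of Tate type and the case $d=27$ is not.
\end{question}

\section{Kontsevich compactifications of non-convex varieties}\label{sec:convex}

In this section, $X$ is a smooth projective rationally connected variety of dimension at least two.

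\subsection{Combs with one obstruction}

\begin{lemma}\label{jets}
Let $x\in X$ and $v\in T_xX$. There are maps $\phi:\PP^1\to X$ of arbitrarily large degree such that $\phi(0)=x$, $\phi'(0)=v$, and all summands of $\phi^*T_X$ have degree at least two.
\end{lemma}
\begin{proof}
There is a very free map which sends $0$ to $x$ (\cite[IV.3.9]{Kol96}). Precompose it with $z\mapsto z^m$, where $m\geq2$. The resulting map $\phi$ has the required positivity, and $\phi'(0)=0$. Since $\rH^1(\phi^*T_X(-2))=0$, the derivative at $0$ defines a smooth morphism from the deformations of $\phi$ fixing $\phi(0)$ to $T_xX$. Its image contains all small vectors. Rescaling $z$ gives every vector.
\end{proof}

\begin{proposition}\label{hypersurface}
Suppose that $X$ is not convex, and let $c\geq2$. There are a class $\beta$ and a point $f\in\bM(X,\beta)$ with the following properties.
\begin{enumerate}
\item The spaces $\bM(X,\beta)$ and $\cM(X,\beta)$ coincide near $f$.
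\item Their germ at $f$ is a singular hypersurface, and its singular locus has codimension at least $c$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $f_0:\PP^1\to X$ with $h:=\dim\rH^1(f_0^*T_X)>0$. Then
\[
V:=\Ob(f_0)^*=\rH^0(f_0^*\Omega_X\otimes\omega_{\PP^1})
\]
has dimension $h$. Fix $k\geq c+3h$.

\emph{Step 1: the construction.}
We choose distinct points $w_1,\dots,w_k\in\PP^1$ and non-zero vectors $v_j\in T_{f_0(w_j)}X$. They define linear forms $\lambda_j$ on $V$ as in Lemma \ref{teeth}. Choose the first $h-1$ pairs so that $\lambda_1,\dots,\lambda_{h-1}$ are independent. Their common kernel is spanned by an element $\xi$. For $j\geq h$, choose $v_j$ in the kernel of $\xi(w_j)$. This is possible because $\dim X\geq2$.

Attach at $w_j$ a curve $C_j$ with tangent vector $v_j$, as given by Lemma \ref{jets}. We take the anticanonical degrees $\delta_j$ of these curves to be distinct. Let $f$ be the resulting stable map. An automorphism of $f$ preserves the handle $\PP^1$ and each $C_j$. It is trivial on the handle because $k\geq3$, and it is trivial on $C_j$ because $v_j\neq0$. By Lemma \ref{teeth}, we have $\Ob(f)^*=\CC\xi$.

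Let $e_0$ be the expected dimension for $f_0$, so that $e=e_0+\sum\delta_j$ is the expected dimension for $f$. The germ $S$ of $\cM(X,\beta)$ at $f$ is defined in $\CC^{e+1}$ by one equation without linear terms.

\emph{Step 2: the obstructed locus.}
Let $\Sigma\subset S$ be the locus where $\Ob\neq0$. Let $S_0\subset S$ be the locus where all nodes persist. It is defined by $k$ equations, so
\[
\dim\Sigma\leq\dim(\Sigma\cap S_0)+k .
\]
The germ $S_0$ maps to the deformation space of the $k$-pointed handle, which has dimension at most $e_0+h+k$. A fiber parameterizes deformations of the curves $C_j$ with their attaching points fixed. It is smooth of dimension $\sum(\delta_j-2)$.

Fix a nearby pointed handle $f_0'$, and put $V'=\Ob(f_0')^*$. By semicontinuity, $\dim V'\leq h$. A non-zero $\xi'\in V'$ has at most $h-1$ zeros, since a section with $l$ zeros generates a line subbundle with at least $l+1$ independent sections. If $\xi'(w_j)\neq0$, the equation $\xi'(w_j)(v_j)=0$ defines a divisor in the space of deformations of $C_j$. This is because $\rH^1(C_j,f^*T_X(-2w_j))=0$.

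So the locus in the fiber where $\xi'$ survives as an obstruction has codimension at least $k-(h-1)$. Letting $\xi'$ vary in $\PP(V')$, we see that $\Sigma$ has codimension at least $k-2(h-1)$ in each fiber. Altogether,
\begin{align*}
\dim\Sigma&\leq(e_0+h+k)+\sum_j(\delta_j-2)-(k-2h+2)+k\\
&=e-k+3h-2\leq e-c .
\end{align*}
In particular, the equation of $S$ is not zero, for otherwise $\Sigma$ would equal $S$. Thus $S$ is a hypersurface of dimension $e$, its singular locus is $\Sigma$, and $f\in\Sigma$. Since $c\geq2$, the germ $S$ is normal and hence irreducible.

\emph{Step 3: the general member of $S$.}
Keep the pointed handle fixed, and deform the curves $C_j$ generally. Call the new map $f'$. We have $k-1>2(h-1)$, so the count in Step 2 shows that any $k-1$ of the new forms $\lambda_j$ span $V^*$. Hence $\Ob(f')=0$, and there is a relation $\sum t_j\lambda_j=0$ with every $t_j\neq0$. By Lemma \ref{teeth}, a general deformation of $f'$ has smooth domain.

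Sections of $f'^*T_X(-w_1)$ on $C_1$ extend by zero to deformations of $f'$. They take arbitrary values at two further points of $C_1$. So the deformations of $f'$ pass through two general points of $X$. A general one is therefore very free. It is an embedding if $\dim X\geq3$, and an immersion if $\dim X=2$ (\cite[II.3.10 and II.3.14]{Kol96}). As $S$ is reduced and irreducible, it is the germ of $\bM(X,\beta)$.
\end{proof}

\subsection{The proof of Theorem \ref{convex}}

\begin{proof}[Proof of Theorem \ref{convex}]
If $X$ is convex, the stack of stable maps is smooth, and $\bM(X,\beta)$ is a union of connected components of its coarse space. So (1) implies (2). Clearly (2) implies (3).

Suppose that $X$ is not convex. The last statement of the theorem is Proposition \ref{hypersurface}. Apply it with $c=4$. A local complete intersection which is regular in codimension three is factorial (\cite[XI, Corollaire 3.14]{SGA2}). So $\bM(X,\beta)$ is locally factorial near $f$.

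Let $Y\to\bM(X,\beta)$ be a morphism as in (3). Over a locally factorial base, the exceptional locus of a proper birational morphism has pure codimension one (\cite[VI.1.5]{Kol96}). A small morphism has no exceptional divisor. Hence this morphism is an isomorphism over a neighborhood of $f$.

The germ at $f$ is then of the form $\CC^e/G$, where $G$ is a finite linear group without reflections. The map $\CC^e\to\CC^e/G$ is \'etale over the smooth locus. The complement of this locus has codimension at least three in a complete intersection. By purity (\cite[X, Th\'eor\`eme 3.4]{SGA2}), the map is \'etale everywhere. So the germ is smooth, which contradicts Proposition \ref{hypersurface}. Thus (3) implies (1).
\end{proof}

\end{document}
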